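\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{geometry}
\usepackage[UKenglish]{babel}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{Maximal Domains for Revenue-Optimal Competitive Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When budget-constrained buyers have linear valuations for divisible goods, competitive equilibrium prices are unique and maximise the revenue of a zero-cost seller. We determine every domain of concave valuations and budgets to which this theorem extends. The maximal domains form a one-parameter family, each is defined by two inequalities on a buyer's response to a single price rise, and each admits complements. We also characterise the domains on which competing sellers never gain by withholding supply. Finally, equilibria maximise both revenue and constrained welfare on exactly one maximal domain, that of gross substitutes.

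\medskip
\noindent\textbf{Keywords:} competitive equilibrium, revenue maximisation, budget constraints, maximal domains, gross substitutes, Fisher markets

\medskip
\noindent\textbf{JEL codes:} D42, D44, D50
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A seller with market power usually earns more by leaving part of her stock unsold. \citet{FGL} identify an important exception, which covers a standard model of advertising markets and the zero-cost Arctic auction. If buyers have budgets and linear valuations, then competitive equilibrium prices are unique, and no other uniform prices raise more revenue. The equilibrium also maximises welfare among the outcomes that uniform prices can support. Their article closes by asking whether this remains true for other preferences, and with several sellers.

We answer both questions by characterisations. A \emph{domain} is a class of buyers that includes the linear ones and does not depend on how goods are named. Valuations are continuous, monotone and concave. We assume no smoothness, separability or homogeneity.

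To state the results, suppose that the price of one good goes up. Let $N$ be the fall in a buyer's spending on that good, net of what he diverts to other goods. Let $L$ be the spending that he withdraws from other goods, and let $\Pi$ be the extra cost of his old bundle. We call the buyer \emph{$(\kappa,c)$-elastic} if every such price rise satisfies
\[
\kappa L\le N \qquad\text{and}\qquad L\le \kappa N+c\,\Pi .
\]
The case $\kappa=c=0$ says that the goods and money are gross substitutes.

Our main result (\cref{thm:revenue}) is that competitive equilibria maximise revenue throughout a domain if and only if there is one number $\kappa\in[0,1]$ for which all its buyers are $(\kappa,1+\kappa)$-elastic. Equilibrium prices are then unique. Every $\kappa$ gives a different maximal domain, so there is no largest one. In particular, two kinds of buyer can each be harmless and still create a profitable markup when they meet. The characterisation for competing sellers (\cref{thm:sellers}) is the same, with $(\kappa,\kappa)$ in place of $(\kappa,1+\kappa)$. If equilibria must maximise constrained welfare as well as revenue, only gross substitutes remain (\cref{thm:welfare}).

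The conditions can be evaluated exactly. For CES valuations with elasticity of substitution $\sigma>1$ and elasticity of total demand $\eta>1$, the three properties hold if and only if
\[
\eta\le 2\sigma,\qquad \eta\le\sigma+\sqrt{\sigma(\sigma-1)},\qquad\text{and}\qquad \eta\le\sigma,
\]
respectively (\cref{prop:ces}).

The proof for linear valuations rests on the fact that equilibrium prices are the lowest feasible prices. This fails once there are complements. We replace it by an inequality that compares a buyer's spending at two arbitrary price vectors. For the converse, we link markets together by means of linear buyers, so that supply released in one market is resold in another. The largest marginal revenue available anywhere in the domain then determines $\kappa$.

\subsection{Related Literature}

The closest work is \citet{FGL}, whose model we adopt. Their Theorem~1 is the linear case of our \cref{thm:revenue}. For linear valuations, \citet{Conitzer} show that first-price pacing equilibria are competitive equilibria, and that their revenue weakly increases when a good is added. \citet{MSV} apply the theorem of Finster et al.\ to advertising exchanges. \citet{BMS} show that, for one good and a continuous demand curve, the clearing price is optimal at every supply if and only if expenditure is non-increasing in price. Our inequalities reduce to this condition when there is one good. \Cref{ex:revenue} shows that it is insufficient when there are several. \citet{CIS} consider additively separable concave valuations, and give approximate revenue guarantees against a different benchmark, in which buyers need not receive bundles that they demand.

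Asking for a maximal domain around a class of simple buyers follows \citet{GS}, who study the existence of equilibrium with indivisible goods. The link between substitutability and monotone equilibrium prices is classical; see \citet{PS} and \citet{GSV}. The sufficiency part of \cref{thm:welfare} belongs to that tradition. At $\kappa=1$, our condition is a form of diagonal dominance, long known to give uniqueness of equilibrium \citep{AH}. Gains from destroying or withholding endowments were studied by \citet{AP} and \citet{Postlewaite}. We are not aware of an earlier characterisation of any of our three properties for several goods.

One of our findings corrects a statement in \citet{FGL}. Their Proposition~4 (in the version of 8 April 2025) asserts that competitive equilibria are constrained efficient for all concave valuations. \Cref{ex:welfare} is a counterexample. Their argument is valid for linear valuations, and their main theorem is unaffected.

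\paragraph*{Organisation.} \Cref{sec:examples} gives two examples, and \cref{sec:market} sets out the model. \Cref{sec:revenue} contains the characterisations for one seller and for several. \Cref{sec:welfare} adds welfare, \cref{sec:ces} treats CES valuations and identifies the maximal domains, and \cref{sec:conclusion} concludes.

\paragraph*{Notation.} We write $t^+=\max\{t,0\}$ and $e^j$ for the $j$th unit vector. Vector inequalities are elementwise, and a vector is \emph{positive} if all its entries are. When prices $p$ are compared with prices $q$, we partition the goods into
\[
S=\{j: q_j<p_j\},\qquad E=\{j:q_j=p_j\},\qquad T=\{j:q_j>p_j\}.
\]
We read $q_j\ln(p_j/q_j)$ as $0$ when $q_j=0$.

\section{Examples: Complements, Revenue, and Welfare}
\label{sec:examples}

In both examples, valuations have constant returns to scale, and no buyer ever spends more in total after a price rise. These are two features of linear valuations that one might expect to drive the result of \citet{FGL}. The first example shows that they are not enough.

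\begin{example}
\label{ex:revenue}
Goods $A,B,C$ have supply $(15,2,1)$. Let $w(x,x')=3(x/2)^{2/3}(x')^{1/3}$. At prices $(p,p')$, a unit of $w$ costs $p^{2/3}(p')^{1/3}$, and two thirds of this is spent on the first good. Buyers $1,2,3$ have valuations $w(x_B,x_C)$, $w(x_A,x_B)$ and $2x_A$, and budgets $3$, $4$ and $15$.

Prices $(1,1,1)$ clear the market: buyer 1 takes $(0,2,1)$, buyer 2 takes nothing, and buyer 3 takes all of $A$. Revenue is $18$. At prices $(\frac65,\frac23,3)$, buyer 1 leaves, buyer 2 takes $(\frac{20}{9},2,0)$, and buyer 3 takes $\frac{25}{2}$ units of $A$. Supply is respected, and revenue is $19$.
\end{example}

The seller raises the price of $C$ in order to release its complement $B$. She then discounts $B$ to attract a buyer who also spends heavily on $A$. Whether this pays depends on two rates: the revenue lost per unit of $B$ released, and the revenue gained per unit resold. Our two inequalities place $1+\kappa$ between these rates.

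\begin{example}
\label{ex:welfare}
Goods $A,B$ have supply $(2,2)$. Buyers $1,2,3$ have valuations $2\sqrt{x_Ax_B}$, $4x_A$ and $10x_B$, and budgets $2$, $1$ and $1$. Prices $(1,1)$ clear the market with bundles $(1,1)$, $(1,0)$ and $(0,1)$, and welfare is $16$. At prices $(3,\frac12)$, the buyers demand $(0,0)$, $(\frac13,0)$ and $(0,2)$. This respects supply, and welfare exceeds $21$.
\end{example}

Here the equilibrium is not constrained efficient. Buyer 3 cannot afford his second bundle at the equilibrium prices, so the usual revealed-preference argument does not apply to him. The equilibrium does maximise revenue, and we will see that it does so in every market composed of linear buyers and buyers like buyer~1.

\section{The Market}
\label{sec:market}

There are $n$ divisible goods, and money. A \emph{buyer} is a pair $(v,\beta)$, where the valuation $v:\R^n_+\to\R_+$ is continuous, concave and non-decreasing, and the budget satisfies $0<\beta<\infty$. His demand at prices $p\in\R^n_+$ is
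\[
D(p)=\argmax\{v(x)-p\cdot x : x\in\R^n_+,\ p\cdot x\le\beta\}.
\]
This set is non-empty when $p$ is positive. The buyer is \emph{linear} if $v$ is a linear function. A \emph{market} consists of finitely many buyers $(v^i,\beta^i)$ and a positive supply vector $s$. Sellers have no costs.

\subsection{Market Outcomes and Domains}

An outcome $(p,(x^i))$ is \emph{feasible} if $x^i\in D^i(p)$ for every $i$ and the aggregate bundle $x=\sum_i x^i$ satisfies $x\le s$. Its \emph{revenue} is $p\cdot x$ and its \emph{welfare} is $\sum_i v^i(x^i)$. A feasible outcome is a \emph{competitive equilibrium} if $x_j=s_j$ whenever $p_j>0$. It is \emph{revenue-optimal} if no feasible outcome has higher revenue, and \emph{constrained efficient} if none has higher welfare. Equilibria exist by standard arguments \citep[see][]{FGL}, but our proofs do not use this.

To model several sellers, let one seller, or a cartel, own $s-r$, and let her rivals own $r$, where $0\le r\le s$. If she holds back part of her stock, the new equilibrium is a feasible outcome in which the rivals still sell all their positively priced goods. Conversely, every such outcome $(q,(y^i))$ is an equilibrium for the supply $(\max\{y_j,r_j\})_j$.

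\begin{definition}
A competitive equilibrium with prices $p$ is \emph{withholding-proof} if
$q\cdot(y-r)\le p\cdot(s-r)$
for all $0\le r\le s$ and all feasible outcomes $(q,(y^i))$ that satisfy $y_j\ge r_j$ whenever $q_j>0$.
\end{definition}

Taking $r=0$ shows that a withholding-proof equilibrium is revenue-optimal.

\begin{definition}
A \emph{domain} is a class $\cD$ of buyers, on any finite numbers of goods, that contains all linear buyers and is closed under renaming goods and under adding goods on which the valuation does not depend. A market is \emph{over} $\cD$ if all its buyers belong to $\cD$.
\end{definition}

Every family of buyers generates a smallest domain containing it. We do not require domains to be closed under changes of budgets or of units.

\subsection{Elastic Buyers}

Positive prices $p$ are \emph{regular} for a buyer if $D(p)$ is a single bundle. The next lemma, proved in the appendix, allows us to work with regular prices.

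\begin{lemma}
\label{lem:demand}
The following hold for every buyer.
\begin{enumerate}[label=(\alph*)]
\item Almost all positive prices are regular. If $D(p)=\{x\}$ with $p$ positive, then bundles demanded at prices tending to $p$ tend to $x$.
\item Let $p\ge0$ and $x\in D(p)$, and let $h\in\R^n$ have $h_j=0$ whenever $p_j=0$. Suppose that $p^\eps=p+\eps h+o(\eps)$ is positive and $x^\eps\in D(p^\eps)$. Then, as $\eps\downarrow0$, we have $\limsup h\cdot x^\eps\le h\cdot x$, and $p^\eps_jx^\eps_j=O(\eps)$ whenever $p_j=0$.
\end{enumerate}
\end{lemma}

A \emph{price rise} is a pair of regular price vectors $p,q$ that differ in just one good $j$, with $q_j>p_j$. Writing $D(p)=\{x\}$ and $D(q)=\{y\}$, we associate with it the amounts
\begin{align*}
\Delta&=p_jx_j-q_jy_j, & G&=\sum_{k\ne j}p_k(y_k-x_k)^+,\\
\Pi&=(q_j-p_j)x_j, & L&=\sum_{k\ne j}p_k(x_k-y_k)^+,
\end{align*}
and $N=\Delta-G$. Note that total spending falls by $N+L$, and that $\Delta+\Pi=q_j(x_j-y_j)$.

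\begin{definition}
Let $\kappa,c\ge0$. A buyer is \emph{$(\kappa,c)$-elastic} if every price rise satisfies
\begin{equation}
\label{eq:elastic}
\kappa L\le N\qquad\text{and}\qquad L\le\kappa N+c\,\Pi .
\end{equation}
He is a \emph{substitutes buyer} if he is $(0,0)$-elastic.
\end{definition}

Thus a substitutes buyer responds to a price rise by keeping at least as much of every other good ($L=0$) and at least as much money ($N\ge0$). He is $(\kappa,c)$-elastic for all $\kappa,c\ge0$. Linear buyers are substitutes buyers: at regular prices they put their budget into one good or keep it, and they change this choice only if the chosen good becomes dearer. Elasticity is unaffected by renaming goods or adding unvalued ones, so the $(\kappa,c)$-elastic buyers form a domain.

Buyer 1 of \cref{ex:welfare} is $(1,0)$-elastic, because a price rise either leaves his spending on both goods unchanged or makes him leave. In the latter case $N=L=\beta/2$.

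\section{Revenue-Optimal Domains}
\label{sec:revenue}

We can now state the characterisations for one seller and for several.

\begin{theorem}
\label{thm:revenue}
For every domain $\cD$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item In every market over $\cD$, every competitive equilibrium is revenue-optimal.
\item There is a $\kappa\in[0,1]$ such that every buyer in $\cD$ is $(\kappa,1+\kappa)$-elastic.
\end{enumerate}
When these hold, competitive equilibrium prices are unique in every market over $\cD$, and they are elementwise smallest among the prices of revenue-optimal outcomes.
\end{theorem}

\begin{theorem}
\label{thm:sellers}
For every domain $\cD$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item In every market over $\cD$, every competitive equilibrium is withholding-proof.
\item There is a $\kappa\in[0,1]$ such that every buyer in $\cD$ is $(\kappa,\kappa)$-elastic.
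\end{enumerate}
\end{theorem}

We prove the two theorems together. \Cref{sec:sufficiency} shows that (ii) implies (i) and establishes the claims about prices. \Cref{sec:necessity} shows that (i) implies (ii).

\subsection{Elasticity Is Sufficient}
\label{sec:sufficiency}

Elasticity concerns one price at a time, and only regular prices. The key step is to turn it into a comparison of any two demanded bundles.

\begin{lemma}
\label{lem:compare}
Let a buyer be $(\kappa,c)$-elastic. For all $p,q\ge0$, $x\in D(p)$ and $y\in D(q)$,
\begin{equation}
\label{eq:compare}
\sum_{j\in T}(q_jy_j-p_jx_j)\le \kappa\sum_{j\in S}(q_jy_j-p_jx_j)+c\sum_{j\in S}q_jy_j\ln\frac{p_j}{q_j}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: smoothing.} For $z\in\R^n$ such that the prices $(e^{z_k})_k$ are regular, let $b_k(z)\in[0,\beta]$ be the buyer's spending on good $k$. By \cref{lem:demand}(a), $b$ is defined almost everywhere and is continuous where it is defined. Let $\bar b$ be its convolution with a smooth, compactly supported probability density.

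Consider the price rise from $z$ to $z+\tau e^j$, with $\tau>0$. As functions of the pair $(b(z),b(z+\tau e^j))$, the amount $L$ is convex, $N$ is concave, and $\Pi=(e^\tau-1)b_j(z)$ is linear. By Jensen's inequality, $\bar b$ therefore satisfies \eqref{eq:elastic} for all $z$, $j$ and $\tau$. Dividing by $\tau$ and letting $\tau\downarrow0$ gives
\begin{equation}
\label{eq:local}
\kappa L_j\le N_j,\qquad L_j\le\kappa N_j+c\,\bar b_j,
\end{equation}
where $\partial_j=\partial/\partial z_j$ and
\[
L_j=\sum_{k\ne j}(-\partial_j\bar b_k)^+,\qquad N_j=-\partial_j\bar b_j-\sum_{k\ne j}(\partial_j\bar b_k)^+ .
\]
In particular, $N_j\ge0$. These definitions also show that, for $u\in\R^n$ and $m\in\R$,
\begin{equation}
\label{eq:weights}
\sum_k u_k\,\partial_j\bar b_k\le -u_jN_j+mL_j\qquad\text{if } -m\le u_k\le u_j\text{ for all }k.
\end{equation}

\emph{Step 2: regular prices.} Let $p$ and $q$ be regular. Define $\Phi(z)=\sum_k u_k(z)\bar b_k(z)$, where
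\[
u_k(z)=\begin{cases}-1 & k\in T,\\ 0 & k\in E,\\ \kappa+c(\ln p_k-z_k) & k\in S.\end{cases}
\]
We travel from $\ln p$ to $\ln q$ in two stages, and show that $\Phi$ never decreases.

First raise the coordinates in $T$ to their final values. During this stage $u_k=\kappa$ on $S$. For $j\in T$, apply \eqref{eq:weights} to $-u$ with $m=\kappa$. Together with \eqref{eq:local}, this gives $\partial_j\Phi\ge N_j-\kappa L_j\ge0$.

Then lower the coordinates in $S$ along $z_k(t)=\max\{\ln q_k,\ \ln p_k-t\}$ for $t\ge0$. A coordinate $j$ that is still moving at time $t$ has $u_j=\kappa+ct=\max_k u_k$. Apply \eqref{eq:weights} to $u$ with $m=1$. We obtain
\[
\partial_j\Phi=\sum_k u_k\,\partial_j\bar b_k-c\,\bar b_j\le-\kappa N_j+L_j-c\,\bar b_j\le0 .
\]
As $z_j$ is falling, $\Phi$ again does not decrease.

Hence $\Phi(\ln q)\ge\Phi(\ln p)$. As the support of the density shrinks to the origin, $\bar b$ tends to $b$ at $\ln p$ and at $\ln q$. In the limit we obtain \eqref{eq:compare}.

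\emph{Step 3: arbitrary prices.} Inequality \eqref{eq:compare} can be written as $h\cdot x+h'\cdot y\ge0$, where
\[
(h_j,h'_j)=\begin{cases}(p_j,\ -q_j) & j\in T,\\ (0,\ 0) & j\in E,\\ \bigl(-\kappa p_j,\ \kappa q_j+c\,q_j\ln(p_j/q_j)\bigr) & j\in S.\end{cases}
\]
Observe that $h_j=0$ if $p_j=0$, and $h'_j=0$ if $q_j=0$. For small $\eps>0$, put
\[
p^\eps_j=\omega_j(p_j+\eps h_j+\eps^2),\qquad q^\eps_j=\omega_j(q_j+\eps h'_j+\eps^2).
\]
By \cref{lem:demand}(a), we can choose the factors $\omega_j\in[1,1+\eps^2]$ so that both vectors are regular. The pair $(p^\eps,q^\eps)$ has the same sets $S,E,T$ as $(p,q)$, since $h$ and $h'$ vanish on $E$. Let $x^\eps,y^\eps$ be the demanded bundles and $h^\eps,h'^\eps$ the corresponding coefficients. Step~2 gives $h^\eps\cdot x^\eps+h'^\eps\cdot y^\eps\ge0$.

We claim that $(h'^\eps-h')\cdot y^\eps\to0$. If $q_j>0$, then $y^\eps_j$ is bounded and $h'^\eps_j\to h'_j$. If $q_j=0$, then $h'_j=0$ and $|h'^\eps_j|=O(q^\eps_j\ln(1/\eps))$, while $q^\eps_jy^\eps_j=O(\eps)$ by \cref{lem:demand}(b). This proves the claim. The same argument, without the logarithm, gives $(h^\eps-h)\cdot x^\eps\to0$. By \cref{lem:demand}(b),
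\[
0\le\limsup\,(h\cdot x^\eps+h'\cdot y^\eps)\le h\cdot x+h'\cdot y. \qedhere
\]
\end{proof}

Since \eqref{eq:compare} is linear in $(x,y)$, it also holds for the aggregate bundles of any number of $(\kappa,c)$-elastic buyers.

\begin{proposition}
\label{prop:sufficient}
Let $(p,(x^i))$ be a competitive equilibrium and $(q,(y^i))$ a feasible outcome of a market. Put
\[
d=\sum_{j\in S}s_j\Bigl(p_j-q_j-q_j\ln\frac{p_j}{q_j}\Bigr),
\]
which is positive unless $q\ge p$, in which case it is zero.
\begin{enumerate}[label=(\alph*)]
\item If all buyers are $(\kappa,1+\kappa)$-elastic, then $q\cdot y\le p\cdot x-(1+\kappa)d$.
\item If all buyers are $(\kappa,\kappa)$-elastic, then $\sum_{j\in T}(q_jy_j-p_jx_j)\le-\kappa d$, and the equilibrium is withholding-proof.
\end{enumerate}
\end{proposition}

\begin{proof}
The sign of $d$ follows from $\ln t<t-1$ for $t>1$. For a set $A$ of goods, write $R_A=\sum_{j\in A}(q_jy_j-p_jx_j)$, and let $M=\sum_{j\in S}q_jy_j\ln(p_j/q_j)$. We have $p_jx_j=p_js_j$ and $y_j\le s_j$ for all $j$. Hence $R_E\le0$ and $R_S+M\le-d$. \Cref{lem:compare} says that $R_T\le\kappa R_S+cM$.

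If $c=1+\kappa$, it follows that
\[
q\cdot y-p\cdot x=R_T+R_S+R_E\le(1+\kappa)(R_S+M)\le-(1+\kappa)d .
\]

If $c=\kappa$, it follows that $R_T\le-\kappa d$. Let the rivals own $r$. The contribution of good $j$ to the seller's gain is $q_j(y_j-r_j)-p_j(s_j-r_j)$. This is at most zero for $j\notin T$, and at most $q_jy_j-p_jx_j$ for $j\in T$. Her total gain is therefore at most $R_T\le0$.
\end{proof}

Part (b) shows that (ii) implies (i) in \cref{thm:sellers}, and part (a) does the same for \cref{thm:revenue}. Part (a) also shows that the prices $q$ of any revenue-optimal outcome satisfy $q\ge p$. Applying this to two equilibria, in both orders, shows that their prices are equal.

\subsection{Elasticity Is Necessary}
\label{sec:necessity}

Throughout this subsection, $\cD$ satisfies (i) of \cref{thm:revenue} or (i) of \cref{thm:sellers}. We set $\alpha=1$ in the first case and $\alpha=0$ in the second. Our goal is the following statement, which completes both proofs.

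\begin{proposition}
\label{prop:necessary}
There is a $\kappa\in[0,1]$ such that every buyer in $\cD$ is $(\kappa,\kappa+\alpha)$-elastic.
\end{proposition}

A \emph{move} consists of finitely many buyers from $\cD$ on a common set of goods, positive initial and final prices $p$ and $q$, and bundles $x^i\in D^i(p)$ and $y^i\in D^i(q)$. No supply is specified. For $0<t<1$, we call it a \emph{$t$-move} if $q\ge tp$. Its \emph{gain}, \emph{shortage} and \emph{freed supply} are, in terms of the aggregate bundles,
\begin{gather*}
g=q\cdot y-p\cdot x+(1-\alpha)\sum_{j\in S}(p_j-q_j)y_j,\\
a=\sum_{j\notin T}p_j(y_j-x_j)^+,\qquad f=\sum_{j\in S}q_j(x_j-y_j)^+ .
\end{gather*}
Goods in $T$ are omitted from the shortage because excess demand for them can be removed at no cost. To do so, we add a \emph{captive buyer} for $j\in T$: a linear buyer who values only $j$, at more than either of its prices. He spends his whole budget $\beta$ at both prices. So he leaves $g$ unchanged and lowers $y_j-x_j$ by $\beta(1/p_j-1/q_j)$, which can be as large as we like.

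\begin{lemma}
\label{lem:noshortage}
A move with $a=0$ has $g\le0$.
\end{lemma}

\begin{proof}
Suppose that $a=0$ and $g>0$. By adding captive buyers, we may assume that $y\le x$.

We next arrange for $x$ to be positive. If $x_j=0$, then also $y_j=0$. Replacing $q_j$ by $\max\{p_j,q_j\}$ keeps every $y^i$ demanded and does not change $g$. Now add a linear buyer who values only $j$, at $p_j$ per unit, and let him spend his budget at $p$ and nothing at $q$. If these budgets are small, $g$ remains positive.

With supply $s=x$, the initial outcome is a competitive equilibrium and the final outcome is feasible. If $\alpha=1$, then $g$ is the increase in revenue. If $\alpha=0$, let the rivals own $r_j=y_j$ for $j\in S$ and nothing else, so that $g=q\cdot(y-r)-p\cdot(s-r)$. In either case, $g>0$ contradicts (i).
\end{proof}

We now measure the best return that the domain offers on additional supply. Define
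\[
K(t)=\sup\{g/a:\ t\text{-moves with }a>0\},\qquad K=\inf_{0<t<1}K(t).
\]
These may be infinite. The function $K(t)$ is non-increasing, so $K=\lim_{t\uparrow1}K(t)$. A linear buyer who is indifferent between buying and not buying gives a move with $q=p$ and $g=a>0$. Hence $K\ge1$. The next lemma shows that freed supply can always be resold at a rate arbitrarily close to $K$.

\begin{lemma}
\label{lem:resell}
For every $t$-move and every $0<K'<K$, we have $g+K'f\le K(t)\,a$. The right-hand side is read as zero if $a=0$.
\end{lemma}

\begin{proof}
If $f=0$, this follows from the definition of $K(t)$ and \cref{lem:noshortage}. Otherwise, let $t'=\max_{j\in S}q_j/p_j$, so that $t\le t'<1$. As $K(t')>K'$, there is a $t'$-move with shortage $a'>0$ and gain $g'>K'a'$. Rename its goods so that they are disjoint from those of the given move, and denote its data by primes.

Fix a positive integer $\ell$ and let $\ell'=\lfloor \ell f/a'\rfloor$. Form one move on the union of the two sets of goods, with $\ell$ copies of every buyer of the given move and $\ell'$ copies of every buyer of the primed move. Since $\ell'a'\le\ell f$, there are numbers $m_{kj}\ge0$, for $k\notin T'$ among the primed goods and $j\in S$, with
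\[
\sum_j m_{kj}=\ell'p'_k(y'_k-x'_k)^+,\qquad \sum_k m_{kj}\le\ell\, q_j(x_j-y_j)^+ .
\]
For every $m_{kj}>0$, add a linear buyer with budget $m_{kj}$ who values $k$ at $p'_k$, values $j$ at $p_j$, and values nothing else. At the initial prices he is indifferent, and we let him spend his budget on $k$. At the final prices he demands to spend it on $j$, because $p_j/q_j\ge1/t'\ge p'_k/q'_k$ and $1/t'>1$.

These buyers remove the whole shortage of the primed goods, and they create no new shortage among the original goods. Each spends the same before and after, so none reduces the gain. We thus have a $t$-move with shortage $\ell a$ and gain at least $\ell g+\ell'K'a'$. By the definition of $K(t)$, or by \cref{lem:noshortage} if $a=0$,
\[
\ell g+\ell'K'a'\le K(t)\,\ell a .
\]
Divide by $\ell$ and let $\ell\to\infty$.
\end{proof}

\begin{proof}[Proof of \cref{prop:necessary}]
Let $\kappa=\min\{K,2\}-1$. Fix a buyer in $\cD$ and a price rise $p,q$ in good $j$, with bundles $x,y$. We apply \cref{lem:resell} to small perturbations of this rise and of its reverse. The limits below use \cref{lem:demand}(a).

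\emph{The first inequality.} Obtain $q^\eps$ from $q$ as follows. Multiply the price of each good $k\ne j$ by $1-\eps$ if $y_k<x_k$, and by $1+\eps$ otherwise. For small $\eps$, this buyer's move from $p$ to $q^\eps$ has no shortage. Its gain tends to $-(N+L)$, and its freed supply tends to $L$. So \cref{lem:resell} gives $K'L\le N+L$ for all $0<K'<K$, and hence
\[
\kappa L\le N .
\]
In particular, $\Delta\ge N\ge0$, and so $y_j\le x_j$. If $K\ge2$, then $\kappa=1$ and $L\le N$, which implies the second inequality in \eqref{eq:elastic}. From now on we assume that $K=1+\kappa<2$.

\emph{The second inequality, for small rises.} Let $t<1$ satisfy $K(t)<\infty$, and suppose that $p_j\ge tq_j$. Obtain $p^\eps$ from $p$ by multiplying the price of each good $k\ne j$ by $1-\eps$ if $x_k<y_k$, and by $1+\eps$ otherwise. For small $\eps$, the move \emph{from $q$ to $p^\eps$} is a $t$-move. Its gain tends to $N+L+(1-\alpha)\Pi$, its shortage tends to $q_j(x_j-y_j)=\Delta+\Pi$, and its freed supply tends to $G$. By \cref{lem:resell},
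\[
N+L+(1-\alpha)\Pi+KG\le K(t)(\Delta+\Pi).
\]
As $\Delta=N+G$, this rearranges to
\begin{equation}
\label{eq:approx}
L\le\kappa N+(\kappa+\alpha)\Pi+(K(t)-K)(\Delta+\Pi).
\end{equation}

\emph{The second inequality, in general.} Suppose first that regular prices are dense on the segment from $p$ to $q$. Split the rise into consecutive rises, indexed by $i$, each small enough for \eqref{eq:approx}. The amounts $L$ and $G$ are subadditive, $\Delta$ is additive, and the demand for $j$ weakly falls at every step. Therefore
\begin{equation}
\label{eq:split}
L\le\sum_i L_i,\qquad \sum_i N_i\le N,\qquad \sum_i\Delta_i=\Delta,\qquad \sum_i\Pi_i\le\Pi .
\end{equation}
So \eqref{eq:approx} holds for the whole rise. Letting $t\uparrow1$ gives $L\le\kappa N+(\kappa+\alpha)\Pi$.

By \cref{lem:demand}(a) and Fubini's theorem, regular prices are dense on almost every line parallel to the $j$th axis. Every price rise is thus a limit of price rises on such lines, and the inequality passes to the limit.
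\end{proof}

\section{The Revenue-Welfare Coincidence}
\label{sec:welfare}

In the linear market, the equilibrium is optimal for welfare as well as for revenue. \Cref{ex:welfare} shows that the domains of \cref{thm:revenue} need not have this property. Requiring it leaves a unique maximal domain.

\begin{theorem}
\label{thm:welfare}
For every domain $\cD$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item In every market over $\cD$, every competitive equilibrium is both revenue-optimal and constrained efficient.
\item Every buyer in $\cD$ is a substitutes buyer.
\end{enumerate}
When these hold, equilibrium prices are elementwise smallest among the prices of all feasible outcomes.
\end{theorem}

\begin{proof}
Assume (ii). Revenue-optimality follows from \cref{thm:revenue}. Let $(p,(x^i))$ be an equilibrium and $(q,(y^i))$ a feasible outcome. \Cref{prop:sufficient}(b) applies for every $\kappa\ge0$, which forces $d=0$. Thus $q\ge p$, and every $y^i$ is affordable at $p$. We can now use the revealed-preference argument of \citet{FGL}. We have $v^i(x^i)-p\cdot x^i\ge v^i(y^i)-p\cdot y^i$ for all $i$, and so
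\[
\sum_i v^i(x^i)-\sum_i v^i(y^i)\ge p\cdot(s-y)\ge0 .
\]

Assume (i). By \cref{thm:revenue}, every price rise of every buyer in $\cD$ has $N\ge0$. Suppose that one has $L>0$, so that $y_k<x_k$ for some good $k$ whose price did not change. Perturb $q$ by slightly lowering the price of $k$ and slightly raising all other prices. Call the result $q'$. By \cref{lem:demand}(a), the buyer demands some $y'$ at $q'$ with $y'_k<x_k$.

Every good other than $k$ is dearer at $q'$ than at $p$. For each of them, add a captive buyer whose budget is large enough that aggregate demand for the good is no higher at $q'$ than at $p$. Finally, add a linear buyer who values only $k$, at $V>p_k$ per unit. Choose his budget $\beta>0$ so small that $y'_k+\beta/q'_k\le x_k+\beta/p_k$.

Let supply equal the aggregate demand at $p$, which is positive. Then $p$ supports an equilibrium and $q'$ supports a feasible outcome. The welfare of the latter exceeds that of the former by $V\beta(1/q'_k-1/p_k)$ plus a term that does not depend on $V$. For large $V$, this contradicts (i).
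\end{proof}

\section{CES Valuations and the Maximal Domains}
\label{sec:ces}

Consider a buyer with any budget and the valuation
\begin{equation}
\label{eq:ces}
v(x)=\Bigl(\sum_{j=1}^n a_jx_j^{\rho}\Bigr)^{\theta/\rho},\qquad n\ge2,\quad a_j>0,\quad \rho,\theta\in(0,1).
\end{equation}
His elasticity of substitution is $\sigma=1/(1-\rho)$. When his budget is slack, his demand for the CES aggregate has elasticity $\eta=1/(1-\theta)$. Let $\delta=\eta-\sigma$.

\begin{proposition}
\label{prop:ces}
If $\delta\le0$, this buyer is a substitutes buyer. If $\delta>0$, he is $(\kappa,c)$-elastic if and only if
\begin{equation}
\label{eq:cescond}
\kappa\delta\le\sigma-1\qquad\text{and}\qquad\delta\le\kappa(\sigma-1)+c .
\end{equation}
Consequently, the domain that he generates satisfies \cref{thm:revenue}(i) if and only if $\eta\le2\sigma$, \cref{thm:sellers}(i) if and only if $\eta\le\sigma+\sqrt{\sigma(\sigma-1)}$, and \cref{thm:welfare}(i) if and only if $\eta\le\sigma$.
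\end{proposition}

The proof is a computation, given in the appendix. These buyers suffice to tell the domains of \cref{thm:revenue} apart. Write $\cE_\kappa$ for the domain of all $(\kappa,1+\kappa)$-elastic buyers, and call a domain \emph{revenue-optimal} if it satisfies \cref{thm:revenue}(i).

\begin{corollary}
\label{cor:maximal}
The maximal revenue-optimal domains are exactly the domains $\cE_\kappa$ with $\kappa\in[0,1]$. They are pairwise distinct, and each contains buyers who are not substitutes buyers. Moreover, a family of buyers generates a revenue-optimal domain if and only if every subfamily of at most two buyers does.
\end{corollary}

\begin{proof}
For each buyer, let $I$ be the set of $\kappa\in[0,1]$ for which he belongs to $\cE_\kappa$. With $c=1+\kappa$, the inequalities \eqref{eq:elastic} are affine in $\kappa$, so $I$ is a closed interval, possibly empty. Closed subintervals of $[0,1]$ that meet pairwise have a common point. This proves the last claim.

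By \cref{thm:revenue}, the first claim and distinctness follow if $\cE_\kappa\not\subseteq\cE_{\kappa'}$ whenever $\kappa\ne\kappa'$. For a buyer \eqref{eq:ces} with $\delta>0$, who is not a substitutes buyer, \cref{prop:ces} gives
\[
I=[0,1]\cap\Bigl[\frac{\delta-1}{\sigma},\ \frac{\sigma-1}{\delta}\Bigr].
\]
If $0<\kappa<1$, take $\rho=\kappa$ and $\delta=\sigma$, so that $I=\{\kappa\}$. If $\kappa=0$, take $\delta=1$ and $\sigma$ close to $1$, so that $I=[0,\sigma-1]$. If $\kappa=1$, take $\delta=\sigma-1$ and $\sigma$ large, so that $I=[1-2/\sigma,1]$. In each case we obtain a buyer in $\cE_\kappa$ who is not in $\cE_{\kappa'}$.
\end{proof}

For instance, each valuation $(x_1^\rho+x_2^\rho)^{(1+\rho)/(2\rho)}$ generates a revenue-optimal domain, whatever the budget. No two of them with different values of $\rho$ do so together.

\section{Conclusion}
\label{sec:conclusion}

The revenue-optimality of competitive prices requires neither linear valuations nor substitutes. It holds precisely when the complementarities of all buyers can be bounded using a common rate $1+\kappa$, and uniqueness of equilibrium prices then follows. Competing sellers require a slightly tighter bound. Constrained efficiency is more demanding, and together with revenue-optimality it rules out complements altogether.

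Our sufficient conditions apply to each market separately. The proof that they are necessary combines copies of buyers on different goods, and so uses markets with arbitrarily many goods. For a fixed number of goods the maximal domains may be larger, and we do not determine them. Sellers with positive costs are also outside our analysis.

\appendix
\section*{Omitted Proofs}

\begin{proof}[Proof of \cref{lem:demand}]
When $D(p)\ne\emptyset$, let $W(p)=v(x)+\beta-p\cdot x$ for $x\in D(p)$. Call $\lambda\ge1$ a \emph{multiplier at $p$} if
\begin{equation}
\label{eq:multiplier}
v(z)+\lambda(\beta-p\cdot z)\le W(p)\qquad\text{for all }z\in\R^n_+ .
\end{equation}
A multiplier exists by the Kuhn--Tucker theorem, as the empty bundle satisfies the budget constraint strictly. Taking $z=0$ shows that $\lambda\le W(p)/\beta$. Taking $z\in D(p)$ shows that, if some multiplier exceeds $1$, every demanded bundle costs exactly $\beta$. For any $p'$ and $x'\in D(p')$, we also have
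\begin{equation}
\label{eq:W}
W(p')\le v(x')+\lambda(\beta-p'\cdot x')\le W(p)-\lambda(p'-p)\cdot x' .
\end{equation}

Now let $x\in D(p)$, let $p^\eps\to p$ be positive, let $x^\eps\in D(p^\eps)$, and let $\lambda^\eps$ be a multiplier at $p^\eps$. Using \eqref{eq:W} in both directions gives, for every multiplier $\lambda$ at $p$,
\begin{equation}
\label{eq:sandwich}
\lambda(p^\eps-p)\cdot x^\eps\le W(p)-W(p^\eps)\le\lambda^\eps(p^\eps-p)\cdot x .
\end{equation}
If $p_j>0$, then $x^\eps_j$ is bounded. If $p_j=0$, then $(p^\eps_j-p_j)x^\eps_j\ge0$. So the first inequality in \eqref{eq:sandwich} implies $\limsup W(p^\eps)\le W(p)$. It follows that the $\lambda^\eps$ are bounded and, by \eqref{eq:multiplier}, that each of their limit points is a multiplier at $p$.

(b) Along any subsequence on which $\lambda^\eps$ converges, take $\lambda$ in \eqref{eq:sandwich} to be the limit. This shows that $\limsup\,(p^\eps-p)\cdot x^\eps/\eps\le h\cdot x$. On the other hand,
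\[
\frac{(p^\eps-p)\cdot x^\eps}{\eps}=h\cdot x^\eps+\sum_{j:\,p_j=0}\frac{p^\eps_jx^\eps_j}{\eps}+o(1).
\]
Here $h\cdot x^\eps$ is bounded and the terms of the sum are non-negative. Both claims follow.

(a) The continuity statement is Berge's maximum theorem. On compact sets of positive prices, demanded bundles, $W$ and multipliers are all bounded. So \eqref{eq:W} shows that $W$ is locally Lipschitz there. By Rademacher's theorem, it suffices to show that every positive $p$ at which $W$ is differentiable is regular.

Let $x\in D(p)$ and $h\in\R^n$. The second inequality in \eqref{eq:sandwich}, with $p^\eps=p+\eps h$, gives $-\nabla W(p)\cdot h\le\lambda_h\,h\cdot x$ for some multiplier $\lambda_h$ at $p$. If $1$ is the only multiplier, then $x=-\nabla W(p)$. Otherwise, $p\cdot x=\beta$. Applying the inequality to $\pm h$ for all $h$ orthogonal to $\nabla W(p)$ shows that $x$ is a scalar multiple of $\nabla W(p)$. At most one such multiple costs $\beta$. In both cases $x$ is unique.
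\end{proof}

\begin{proof}[Proof of \cref{prop:ces}]
Let $P=(\sum_k a_k^\sigma p_k^{1-\sigma})^{1/(1-\sigma)}$ be the CES price index, and let $w_k=a_k^\sigma(p_k/P)^{1-\sigma}$ be the expenditure shares. All positive prices are regular, and spending on good $k$ is
\[
b_k=w_k\min\{\beta,\ \theta^\eta P^{1-\eta}\}.
\]
This is continuous and piecewise smooth in log prices. Where the budget is slack,
\[
\frac{\partial b_k}{\partial\ln p_j}=-b_j\bigl(\delta w_k+(\sigma-1)e^j_k\bigr).
\]
Where the budget binds, the same formula holds with $1-\sigma$ in place of $\delta$.

Define the rates $L_j$ and $N_j$ as in \eqref{eq:local}, with $b$ in place of $\bar b$. The buyer is $(\kappa,c)$-elastic if and only if \eqref{eq:local} holds on both pieces. Indeed, one direction follows by differentiating \eqref{eq:elastic}. The other follows by integrating along a price rise, using the integral form of \eqref{eq:split}.

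Where the budget binds, $L_j=N_j=0$. Where it is slack and $\delta\le0$, we have $L_j=0$ and $N_j=(\eta-1)b_j\ge0$. This proves the first claim. Where it is slack and $\delta>0$,
\[
L_j=\delta(1-w_j)b_j,\qquad N_j=(\sigma-1+\delta w_j)b_j .
\]
Every share $w_j\in(0,1)$ occurs at some prices with a slack budget, because scaling all prices up leaves shares unchanged. Both inequalities in \eqref{eq:local} are most demanding as $w_j\to0$, where they become \eqref{eq:cescond}.

It remains to solve \eqref{eq:cescond} for $\delta>0$. With $c=1+\kappa$, it reads $(\delta-1)/\sigma\le\kappa\le(\sigma-1)/\delta$. This has a solution in $[0,1]$ if and only if $\delta(\delta-1)\le\sigma(\sigma-1)$, that is, $\delta\le\sigma$. With $c=\kappa$, it reads $\delta/\sigma\le\kappa\le(\sigma-1)/\delta$, which has a solution in $[0,1]$ if and only if $\delta^2\le\sigma(\sigma-1)$. With $\kappa=c=0$, it fails. The three thresholds now follow from \cref{thm:revenue,thm:sellers,thm:welfare}.
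\end{proof}

\end{document}
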